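\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Sb}{\mathbb S}
\newcommand{\mm}{\mu_{\min}}

\begin{document}
\title{Shock formation and sharp lifespan for 3D steady supersonic Euler flows with vorticity, entropy and general short pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the full 3D steady Euler system for a uniform supersonic stream perturbed by a pulse of amplitude $\ve$ and width $\delta$. The pulse may carry vorticity and entropy, and no symmetry, compatibility or non-degeneracy condition is imposed. If its outgoing acoustic part is nonzero, a shock forms for all small $\ve$ and $\delta$, whatever their ratio, at a distance which we compute with relative error $O(\ve+\delta)$. If the predicted first shock occurs before the incoming pulse approaches the axis, we obtain the lifespan of the whole flow to the same accuracy. For $\ve=\delta^{\nu-1}$, $1<\nu<2$, the flow is globally smooth if and only if it is a parallel shear flow. For potential flows, the theorem of Ding, Xin and Yin is extended from $1<\nu<2$ to all $\nu>1$, and their upper bound is shown to be asymptotically sharp.
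\end{abstract}

\noindent{\bf Keywords:} Supersonic flow, steady Euler system, short pulse, shock formation, lifespan, good unknown

\noindent{\bf Mathematics Subject Classification:} 35L67, 35L60, 76J20

\tableofcontents

\section{Introduction}

Smooth steady flows of a polytropic gas in $\mathbb R^3$ satisfy
\begin{equation}\label{Euler}
\operatorname{div}(\rho v)=0,\qquad \rho\,v\cdot\nabla v+\nabla p=0,\qquad v\cdot\nabla S=0,
\end{equation}
where $p=A\rho^\gamma\exp(S/c_v)$, $\gamma>1$, and $c=\sqrt{\p_\rho p}$ is the sound speed. We choose units in which the incoming stream has $\rho=c=1$ and $v=(0,0,M)$ with $M>1$. Its pressure and entropy are denoted by $\bar p$ and $\bar S$. Where $v_3>c$, the system is hyperbolic with $t=x^3$ as the evolution variable. Let $(r,\theta)$ be polar coordinates in the $(x^1,x^2)$-plane, and put
\[
U=(p-\bar p,\ v_r,\ v_\theta,\ v_3-M,\ S-\bar S),\qquad \A=(M^2-1)^{-1/2}.
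\]
We prescribe the short pulse data
\begin{equation}\label{data}
U|_{t=0}=\ve\big(U_0+(\ve+\delta)U_1\big)\Big(\frac{r-1}{\delta},\theta\Big).
\end{equation}
Here $\ve,\delta>0$ are independent small parameters, and
\[
U_0(s,\theta)=(p_0,v_{r,0},v_{\theta,0},v_{3,0},S_0)\in C_0^\infty((-1,0)\times\Sb)
\]
is arbitrary. The remainder $U_1\in C_0^\infty((-1,0)\times\Sb)$ may depend on $\ve,\delta$, and is bounded in every $C^l$. In general the vorticity and the entropy gradient have size $\ve/\delta$, the same as the pressure gradient. The \emph{lifespan} $X_*$ is the supremum of the $X$ for which \eqref{Euler}--\eqref{data} has a smooth solution with $\rho>0$ and $v_3>c$ on $\{0\le t<X\}$.

The outgoing and incoming acoustic profiles and their compression rates are
\begin{equation}\label{fm}
f_\pm=\tfrac12(p_0\pm\A Mv_{r,0}),\qquad
m_\pm=\tfrac{\gamma+1}{2}M^2\A^3\max(\mp\p_sf_\pm).
\end{equation}
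Since $f_\pm$ has compact support, $m_\pm>0$ unless $f_\pm\equiv0$. Set
\begin{equation}\label{Xpm}
\ell_\pm=\frac{\delta}{\ve m_\pm},\qquad X_\pm=\ell_\pm\pm\frac{\A}{4}\ell_\pm^2,\qquad X_0=\min(X_+,X_-).
\end{equation}
By convention $X_\pm=\infty$ if $f_\pm\equiv0$, and $X_-=\infty$ if $\A\ell_-\ge2$. The incoming pulse reaches the axis at $t\approx1/\A$.

\begin{definition}\label{defshock}
Let $\lambda=\A$ (outgoing case) or $\lambda=-\A$ (incoming case), and let $I=[-3,2]$. We say that \emph{a shock forms at distance $t_*$} if, for some $t_0<X_*$, the solution continues smoothly into a layer
\begin{equation}\label{layer}
\{r=1+\lambda t+\delta\phi(t,s,\theta):\ t_0\le t<t_*,\ s\in I,\ \theta\in\Sb\}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The surfaces $s=\text{const}$ are acoustic characteristic surfaces, $\phi|_{t=t_0}=s$, and $\mu:=\p_s\phi>0$. The flow is undisturbed near the leading edge of the layer.
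\item[(ii)] $U$ and $\phi$ extend to $t=t_*$ as $C^2$ functions of $(t,s,\theta)$, and $|U|\le C\ve$.
\item[(iii)] As $t\to t_*$, one has $\min\mu(t,\cdot)\to0$, and the maxima of $|\nabla p|$ and $|\nabla v|$ over the cross-section of the layer are comparable to $(t_*-t)^{-1}$.
\end{enumerate}
\end{definition}

The layer and the undisturbed region ahead of it form a domain of determinacy. Hence a shock at distance $t_*$ implies $X_*\le t_*$. Our main result is the following.

\begin{theorem}\label{T1}
{\rm(A)} If $f_+\not\equiv0$, then for all sufficiently small $\ve+\delta$ an outgoing shock forms at the distance $X_+\big(1+O(\ve+\delta)\big)$.

{\rm(B)} Fix $d\in(0,1)$. If $\A X_0\le1-d$ and $\ve+\delta$ is sufficiently small, then
\begin{equation}\label{life}
X_*=X_0\big(1+O(\ve+\delta)\big),
\end{equation}
and a shock forms at the distance $X_*$. For $t<X_*$ one has $|U|\le C\ve$ everywhere, and $|\nabla U|\le C\ve/\delta$ outside one outgoing and one incoming layer of the form \eqref{layer}.

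All constants are independent of the ratio $\ve/\delta$.
\end{theorem}

If $\ve=\delta^{\nu-1}$ with $1<\nu<2$ and $(p_0,v_{r,0})\not\equiv0$, then $X_0\to0$, so (B) applies. The next theorem also decides the remaining cases.

\begin{theorem}\label{T2}
Let $U_1=0$ and $\ve=\delta^{\nu-1}$ with $1<\nu<2$, and let $\delta$ be small. If $(p_0,v_{r,0},v_{\theta,0})\equiv0$, then $X_*=\infty$. Otherwise a shock forms at a finite distance. The same holds for the isentropic data $(\rho,v)=(1,(0,0,M))+\ve(\rho_0,v_0)$, with $\rho_0$ in place of $p_0$.
\end{theorem}

Finally, consider potential flows. Here $v=\nabla\Phi$, $S=\bar S$, the density is given by Bernoulli's law, and the data are
\begin{equation}\label{potdata}
\Phi|_{t=0}=\delta^\nu\Phi_0\Big(\frac{r-1}\delta,\theta\Big),\qquad
\p_3\Phi|_{t=0}=M+\delta^{\nu-1}\Phi_1\Big(\frac{r-1}\delta,\theta\Big),
\end{equation}
with $\Phi_0,\Phi_1\in C_0^\infty((-1,0)\times\Sb)$.

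\begin{theorem}\label{T3}
For every $\nu>1$ and every $(\Phi_0,\Phi_1)\not\equiv0$, the potential flow with data \eqref{potdata} forms a shock at a finite distance when $\delta$ is small. If $1<\nu<2$, then
\begin{equation}\label{potlife}
X_*=\frac{4\,(1-M^{-2})^{3/2}\,\delta^{2-\nu}}{(\gamma+1)\max\big(|\p_s\Phi_1|-\A\p_s^2\Phi_0\big)}\Big(1+O(\delta^{\nu-1}+\delta^{2-\nu})\Big).
\end{equation}
\end{theorem}

\begin{remark}
The closest earlier result is Theorem 1.1 of Ding, Xin and Yin \cite{DXY1}. It treats potential flows with data \eqref{potdata} and $1<\nu<2$, and bounds the shock distance from above. The best of those bounds is the leading term of \eqref{potlife}. We add the matching lower bound, identify the first singularity as a shock, and remove the restrictions to $\nu<2$ and to irrotational isentropic flows. Theorem \ref{T1} also allows $\ve$ to stay fixed as $\delta\to0$, which is the endpoint $\nu=1$. Part (A) allows $\delta$ to stay fixed as $\ve\to0$.
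\end{remark}

\begin{remark}
In \cite[Remarks 1.8--1.9]{DXY1}, a study of the isentropic Euler system is announced, and it is conjectured that every $(\rho_0,v_0)\not\equiv0$ produces a shock. Theorem \ref{T2} settles this question. The conjecture fails for parallel shear flows and holds for all other profiles.
\end{remark}

\begin{remark}
Blowup through the collapse of characteristics, without symmetry, goes back to Alinhac \cite{A2}, under a non-degeneracy condition, and to Christodoulou \cite{C}. Short pulses for scalar wave equations are treated in \cite{MY,LY,DXY2} under incoming or outgoing constraints on the data. For unsteady flows with vorticity or entropy, shocks are constructed in \cite{LS1,LS2,BSV,SV} from data dominated by one compressive acoustic wave. Klainerman, Wang, Yang and Yu \cite{KWYY} recently proved shock formation and the sharp lifespan for all small compactly supported data, for unsteady irrotational flows in three dimensions. None of these results covers \eqref{Euler}--\eqref{data}.
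\end{remark}

\begin{remark}
We do not follow the incoming pulse through the axis. Thus, when the hypothesis of Theorem \ref{T1} (B) fails, we prove that a shock forms and that $X_*$ is finite in the stated cases, but we do not claim that this shock is the first singularity.
\end{remark}

We now comment on the proof. The pulse first splits into two acoustic fronts and a stationary layer of shear and entropy. The leading profile of each front obeys a Burgers equation, as in weakly nonlinear geometric optics (see \cite{AR} for pulses). We follow the fronts up to the singularity by working directly with the first order symmetric system.

\medskip
\noindent\textbf{$\bullet$ A good unknown without loss of derivatives.}
As in \cite{A2,SV}, the characteristic surfaces are written as graphs. We estimate Alinhac's good unknown $\p^\alpha V-\mu^{-1}V_s\,\p^\alpha\phi$ from \cite{A1}, where $V$ is the rescaled solution, together with $\mu^{-1}\p^\alpha\phi$. Both are measured with the weight $\mu$ and at the same order of differentiation.

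\medskip
\noindent\textbf{$\bullet$ A growth rate independent of the number of derivatives.}
The acoustic speeds are the extreme ones. The flux through the characteristic surfaces therefore controls all the other wave families, a fact used in \cite{Sp} for wave systems with several speeds. We show that every commutator term whose coefficient grows with $|\alpha|$ is either small or absorbed by this flux. The energy then grows like a power of $1/\min\mu$ which does not depend on the order. A descent in the spirit of \cite{C} gives uniform bounds at lower orders.

\medskip
\noindent\textbf{$\bullet$ One evolution variable for all regimes.}
A suitable multiple of $\log(1+\lambda t)$ makes all error coefficients integrable, uniformly in $\ve/\delta$.

\medskip
Section \ref{S2} describes the local solution and states Proposition \ref{front} on a single front. Section \ref{S3} contains the bootstrap assumptions and the pointwise estimates, and Section \ref{S4} studies $\mu$. The energy estimate is proved in Section \ref{S5}, and the bootstrap is closed in Section \ref{S6}. The theorems are deduced in Sections \ref{S7} and \ref{S8}.

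\medskip
\noindent\textbf{Notations.}
A bar over a matrix denotes its value at $U=0$. We put $T=t/\delta$ and $Y=(r-1)/\delta$. The symbol $O_\infty(q)$ stands for a function which is $O(q)$ together with each of its derivatives in $(T,Y,\theta)$. We write $q\sim q'$ if $q/q'$ lies between two positive constants.

\section{Preliminaries}\label{S2}

\subsection{The symmetric system}

The mass equation can be replaced by $v\cdot\nabla p+\rho c^2\operatorname{div}v=0$. After multiplication by $c_*=\A^2M/2$, the system \eqref{Euler} becomes
\begin{equation}\label{sym}
A_0(U)U_t+A_1(U)U_r+r^{-1}\big(A_2(U)U_\theta+B(U)U\big)=0.
\end{equation}
Here $A_0,A_1,A_2$ are the values of
\[
c_*\begin{pmatrix}(\rho c^2)^{-1}v\cdot\xi&\xi^{\mathsf T}&0\\ \xi&\rho\,(v\cdot\xi)\,\mathrm{Id}&0\\0&0&v\cdot\xi\end{pmatrix}
\]
at the axial, radial and angular unit vectors $\xi$, and $B(U)W=c_*(W_2,-\rho v_\theta W_3,\rho v_rW_3,0,0)$. The matrix $A_0$ is positive definite when $v_3>c$.

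We use the classical theory of symmetric hyperbolic systems \cite[Chapter 2]{Ma}. Smooth compactly supported data have a unique local smooth solution. It continues as long as $U$ stays in a compact subset of $\{\rho>0,\ v_3>c\}$ and $\nabla U$ stays bounded. Uniqueness and the Sobolev energy estimates also hold in a domain whose lateral boundary has a nonnegative outward flux matrix. In particular, the support of $U$ spreads with speed at most $\A$.

The eigenvalues of $\bar A_1$ relative to $\bar A_0$ are $0$, with eigenspace $\{W_1=W_2=0\}$, and $\pm\A$, with eigenvectors
\[
e_\pm=\big(1,\ \pm(\A M)^{-1},\ 0,\ -M^{-1},\ 0\big).
\]
Thus $U_0=f_+e_++f_-e_-+U_c$, where the first two components of $U_c$ vanish. Fix a sign, and write $\lambda=\pm\A$ and $e=e_\pm$. Direct computation gives
\begin{equation}\label{alg}
e\cdot\bar A_0e=1,\quad e\cdot\bar A_2e=0,\quad e\cdot\bar Be=\frac\lambda2,\qquad
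e_+\cdot\bar A_2e_-=0,\quad e_+\cdot\bar Be_-=-\frac\A2.
\end{equation}

For small $(U,\zeta)$, let $\Lambda(U,\zeta)$ be the eigenvalue of $A_1-\zeta A_2$ relative to $A_0$ which is close to $\lambda$. It is simple and extreme. Hence
\begin{equation}\label{sign}
\mathcal Q(U,\zeta):=A_1-\zeta A_2-\Lambda A_0\quad\text{satisfies}\quad\mp\mathcal Q\ge0,
\end{equation}
and its kernel is spanned by a smooth vector $e(U,\zeta)$ with $e(0,0)=e$. The eigenvalue solves $\Lambda v_3-v_r+\zeta v_\theta=\pm c\sqrt{1+\zeta^2+\Lambda^2}$. Differentiating this relation, we find
\begin{equation}\label{Gamma}
\Lambda_\zeta(0,0)=0,\qquad \Gamma:=\Lambda_U(0,0)e=\tfrac{\gamma+1}2M^2\lambda^3.
\end{equation}
Let $Q'$ be the differential of $A_1-\lambda A_0$ at $U=0$. Differentiating $\mathcal Q(U,0)e(U,0)=0$ gives
\begin{equation}\label{Gamma2}
e\cdot Q'[e]\,e=\Gamma.
\end{equation}

\subsection{The local solution and the statement for one front}

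In the variables $(T,Y,\theta)$, the system reads
\begin{equation}\label{scaled}
A_0U_T+A_1U_Y+\frac{\delta}{1+\delta Y}(A_2U_\theta+BU)=0.
\end{equation}

\begin{lemma}\label{local}
Fix $T_0>0$. For small $\ve+\delta$, the solution exists on $0\le T\le T_0$, and
\[
U=\ve\big(f_+(Y-\A T,\theta)e_++f_-(Y+\A T,\theta)e_-+U_c(Y,\theta)\big)+O_\infty\big(\ve(\ve+\delta)\big).
\]
\end{lemma}

\begin{proof}
The solution is supported in $-1-\A T\le Y\le\A T$, where $1+\delta Y\ge1/2$. The $H^3(\mathbb R\times\Sb)$ estimate for \eqref{scaled} and a continuity argument give existence up to $T_0$, with $\|U\|_{H^3}\le C\ve$. The higher estimates are linear in the highest norm, so $U=O_\infty(\ve)$. Therefore $\bar A_0U_T+\bar A_1U_Y=O_\infty(\ve(\ve+\delta))$. Diagonalize this system and integrate along its characteristics.
\end{proof}

Some fronts in Section \ref{S8} are much weaker than $\ve$. We therefore allow a general amplitude $\ve_1\le\ve$, a parameter $\kappa\ge\ve+\delta$, and a fixed profile $f\in C^\infty(I\times\Sb)$. Put $y=Y-\lambda T$. Our hypothesis is that, for each fixed $T_0$ and small $\kappa$,
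\begin{equation}\label{H}
U=\ve_1\big(f(y,\theta)e+O_\infty(\kappa)\big)\qquad\text{for }4/\A\le T\le T_0,\quad y\in I.
\end{equation}
By Lemma \ref{local}, this holds with $\ve_1=\ve$, $\kappa=\ve+\delta$ and $f=f_\pm$.

The \emph{leading end} of $I$ is $2$ in the outgoing case and $-3$ in the incoming case. The other end is the \emph{trailing end}. Both $U$ and $f$ vanish near the leading end. Define
\[
R=1+\lambda t,\qquad a=\ve_1R^{-1/2},\qquad\tau=\frac1\delta\int_0^ta\,dt',\qquad m=\max_{I\times\Sb}(-\Gamma\p_sf)\ge0.
\]
Then
\begin{equation}\label{ttau}
t=l+\lambda l^2/4,\qquad\text{where } l=\delta\tau/\ve_1.
\end{equation}

\begin{proposition}\label{front}
Assume \eqref{H}. Fix $\bar\tau>0$ and $R_0\in(0,1)$, and let $\bar t$ be the largest $t$ with $\tau\le\bar\tau$ and $R\ge R_0$. Fix a sufficiently large $T_0$ and put $t_0=\delta T_0$. For small $\kappa$ there is $t_*\in(t_0,\bar t\,]$ such that the solution continues into a layer \eqref{layer} satisfying {\rm(i)} and {\rm(ii)} of Definition \ref{defshock}, with
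\begin{equation}\label{approx}
\|a^{-1}U-fe\|_{C^3(I\times\Sb)}+\|\phi-s-\tau\Gamma f\|_{C^3(I\times\Sb)}\le C\kappa
\end{equation}
in the variables $(s,\theta)$. Moreover, $m\tau(t_*)\le1+C\kappa$. If $t_*<\bar t$, then a shock forms at distance $t_*$, and $m\tau(t_*)=1+O(\kappa)$.
\end{proposition}

The proof occupies the rest of this section and Sections \ref{S3}--\ref{S6}. Throughout it, $t\le\bar t$.

\subsection{Characteristic coordinates}

Put
\[
b_0=\min\Big(\frac1\A,\frac\delta{\ve_1}\Big),\qquad\sigma=\frac{\log R}{\lambda b_0},\qquad\eta=\frac\delta{b_0R},\qquad n=\frac a\eta.
\]
Then $\p_\sigma=b_0R\,\p_t=\eta^{-1}\p_T$, and
\begin{equation}\label{par}
\p_\sigma\tau=n,\qquad\p_\sigma\eta=-\lambda b_0\eta,\qquad\p_\sigma n=\tfrac12\lambda b_0n,\qquad|\lambda b_0|\le1.
\end{equation}
We write $\sigma_0$ and $\bar\sigma$ for the values of $\sigma$ at $t_0$ and $\bar t$.

\begin{lemma}\label{parlem}
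With constants depending only on $\A,\bar\tau,R_0$,
\[
C^{-1}\min(1,\tau)\le n\le C,\qquad\eta+\int_0^{\bar\sigma}\eta\,d\sigma\le C\kappa.
\]
\end{lemma}

\begin{proof}
We have $\eta=\max(\A\delta,\ve_1)/R$ and $n=n(0)R^{1/2}=n(0)+\lambda b_0\tau/2$, where $n(0)=\ve_1b_0/\delta\le1$. This gives the pointwise upper bounds. The other two bounds follow by considering three cases.

If $b_0=\delta/\ve_1$, then $n\ge R_0^{1/2}$, and so $\bar\sigma\le C$. If $\lambda b_0=1$, then $R=\exp\sigma$ and $n\ge\tau/2$. If $\lambda b_0=-1$, then $\bar\sigma\le\log(1/R_0)$ and $n\ge R_0^{1/2}n(0)\ge R_0^{1/2}\tau/2$.
\end{proof}

Write $U=a\tilde V(\sigma,y,\theta)$, where $r=R+\delta y$. Then \eqref{sym} becomes
\begin{equation}\label{Vy}
A_0\tilde V_\sigma+bA_2\tilde V_\theta+Q\tilde V_y+\tilde B\tilde V=0.
\end{equation}
The matrices are evaluated at $a\tilde V$, and
\[
b=\frac{b_0}{1+b_0\eta y},\qquad Q=\eta^{-1}(A_1-\lambda A_0),\qquad\tilde B=bB-\tfrac12\lambda b_0A_0.
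\]
Now set $y=\phi(\sigma,s,\theta)$, $V=\tilde V(\sigma,\phi,\theta)$ and $\mu=\phi_s$, where $\phi$ solves the eikonal equation
\begin{equation}\label{eik}
\phi_\sigma=\eta^{-1}\big(\Lambda(aV,\eta b\phi_\theta)-\lambda\big),\qquad\phi|_{\sigma=\sigma_0}=s.
\end{equation}
While $\mu>0$, equation \eqref{Vy} is equivalent to
\begin{equation}\label{E}
\mathcal E:=\mu\big(A_0V_\sigma+bA_2V_\theta+\tilde BV\big)+\big(Q-\phi_\sigma A_0-b\phi_\theta A_2\big)V_s=0.
\end{equation}
By \eqref{eik},
\begin{equation}\label{bdry}
Q-\phi_\sigma A_0-b\phi_\theta A_2=\eta^{-1}\mathcal Q,\qquad\mathcal Q=\mathcal Q(aV,\eta b\phi_\theta).
\end{equation}
Near the leading end, $V=0$ and $\phi=s$. From now on, $w=(V,\phi)$, $\p=(\p_\sigma,\p_s,\p_\theta)$ and $\bar Q=\bar A_1-\lambda\bar A_0$.

Once the other waves have left the front, derivatives along the front are better than the scaling suggests. The following lemma is the counterpart of \cite[Theorem 2.1]{DXY1}.

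\begin{lemma}\label{init}
If $\A T_0\ge5k+5$, then $|\p^\alpha w|\le C$ at $\sigma=\sigma_0$ for $|\alpha|\le k$.
\end{lemma}

\begin{proof}
Let $\eta_0=\eta|_{t=0}$. For $T\le T_0$ we have $\eta\sim\eta_0$ and $\p_T^i\sigma=\p_T^{i-1}\eta=O(\eta_0^i)$ for $i\ge1$. Multiplying \eqref{Vy} by $\eta$ and using $a=n\eta$, we get
\begin{equation}\label{initeq}
\bar A_0\tilde V_T+\bar Q\tilde V_y=\eta\,G(\sigma,y,\tilde V,\p_{T,y,\theta}\tilde V),
\end{equation}
where $G$ and its derivatives are uniformly bounded. In this proof $\p_T$ is taken at fixed $y$. We claim that
\[
\p_T^j\tilde V=O_\infty(\eta_0^j)\qquad\text{for }4+5j\le\A T\le\A T_0,\quad y\in I.
\]

For $j=0$ this follows from \eqref{H}. Assume it for all orders below $j$. By the chain rule, $\p_T^{j-1}(\eta G)=O_\infty(\eta_0^j)$ for $\A T\ge4+5(j-1)$. Apply $\p_T^{j-1}$ to \eqref{initeq} and diagonalize. The $e$-component has speed zero, so its equation gives the claim directly. The other components have speeds of modulus at least $\A$, directed away from the leading end. Their backward characteristics reach the region $\tilde V=0$ within time $5/\A$. Hence these components of $\p_T^{j-1}\tilde V$, and so also of $\p_T^j\tilde V$, are $O_\infty(\eta_0^j)$ for $\A T\ge4+5j$. This proves the claim.

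By \eqref{par}, $\p_\sigma^j$ is a combination of the operators $\eta^{-i}\p_T^i$, $i\le j$, with bounded coefficients. So the $(\sigma,y,\theta)$-derivatives of $\tilde V$ of order at most $k$ are bounded at $\sigma_0$. The right side of \eqref{eik} is a uniformly smooth function of $(\sigma,V,\phi,\phi_\theta)$, because $a=n\eta$. The bounds on $\phi$ and $V=\tilde V(\sigma,\phi,\theta)$ follow by induction on the number of $\sigma$-derivatives.
\end{proof}

\section{Bootstrap assumptions and pointwise estimates}\label{S3}

For $W\in\mathbb R^5$, put $W^\perp=W-(e\cdot\bar A_0W)e$. Since $\ker\bar Q=\mathbb Re$, the vector $W^\perp$ is a linear function of $\bar QW$, and $|W^\perp|\sim|\bar QW|$. We write
\[
V=ge+V^\perp,\qquad h=\phi_\sigma-\Gamma ng.
\]

A function $F(\sigma,w,\p w)$, which may depend on the parameters, is called \emph{regular} if it and each of its partial derivatives are bounded uniformly in $\sigma$ and the parameters, whenever $(w,\p w)$ ranges over a bounded set and $\kappa$ is small. It is called \emph{negligible} if
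\[
F=\eta F_0+F_1\cdot V^\perp+F_2\cdot\p V^\perp\qquad\text{with regular }F_0,F_1,F_2.
\]
By \eqref{par} and Lemma \ref{parlem}, $n$ and $\eta$ are regular. Taylor's formula and $a=n\eta$ show that each of
\begin{equation}\label{taylor}
\begin{gathered}
A_i-\bar A_i,\qquad b-b_0,\qquad\tilde B-b_0\big(\bar B-\tfrac\lambda2\bar A_0\big),\qquad Q-\eta^{-1}\bar Q-nQ'[V],\\
\mathcal Q-\bar Q,\qquad e(aV,\eta b\phi_\theta)-e
\end{gathered}
\end{equation}
is $\eta$ times a regular function.

\begin{lemma}\label{struct}
As an identity between functions of $(\sigma,w,\p w)$,
\begin{equation}\label{eE}
e\cdot\mathcal E=\mu g_\sigma-hg_s+\text{a negligible function}.
\end{equation}
On solutions of \eqref{eik}--\eqref{E} with $\mu>0$, the following hold.
\begin{enumerate}
\item[(a)] $\p_sV^\perp$ equals $\eta$ times a regular function.
\item[(b)] $h=n\Lambda_U(0,0)V^\perp+\eta H(\sigma,V,\phi,\phi_\theta)$ with $H$ regular.
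\item[(c)] $g_\sigma$ equals a negligible function.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{alg}, \eqref{Gamma2} and \eqref{taylor}, modulo negligible functions we have
\[
e\cdot A_0\p V\equiv\p g,\qquad e\cdot A_2\p V\equiv0,\qquad e\cdot\tilde BV\equiv0,\qquad e\cdot QV_s\equiv\Gamma ngg_s.
\]
This gives \eqref{eE}. Part (a) holds because $\mathcal E-\eta^{-1}\bar QV_s$ is regular. Part (b) is the Taylor expansion of \eqref{eik}, using \eqref{Gamma}.

For (c), multiply \eqref{E} by $e(aV,\eta b\phi_\theta)$. By \eqref{bdry}, the term containing $V_s$ disappears, and we may divide by $\mu$. Thus
\[
e(aV,\eta b\phi_\theta)\cdot\big(A_0V_\sigma+bA_2V_\theta+\tilde BV\big)=0.
\]
The left side is $g_\sigma$ plus a negligible function.
\end{proof}

Let $w^0=(fe,\ s+\tau\Gamma f)$, where $f=f(s,\theta)$. Each derivative of $w^0$ is uniformly bounded.

\begin{lemma}\label{low}
Let $l\ge2$. Suppose that a solution with $\mu>0$ satisfies $|\p^\beta w|\le L$ for $|\beta|\le l$ on a $\sigma$-interval starting at $\sigma_0$, possibly reduced to that point. Then on this interval, with $C$ depending on $l$ and $L$,
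\begin{align}
|\p^\beta V^\perp|+|\p^\beta h|&\le C\eta&&(|\beta|\le l-1),\label{perp}\\
|\p^\beta(w-w^0)|&\le C\kappa&&(|\beta|\le l-2).\label{close}
\end{align}
\end{lemma}

\begin{proof}
Differentiate (a) and integrate in $s$ from the leading end. This bounds $\p^\beta V^\perp$, and (b) then bounds $\p^\beta h$. By (c), $|\p^\beta g_\sigma|\le C\eta$ for $|\beta|\le l-2$.

At $\sigma_0$ we have $\tau=O(\kappa)$, and the $(s,\theta)$-derivatives of $g-f$ are $O(\kappa)$ by \eqref{H}. Since $\eta+\int\eta\,d\sigma\le C\kappa$, we obtain $|\p^\beta(g-f)|\le C\kappa$. Finally, use
\[
\p_\sigma(\phi-s-\tau\Gamma f)=\Gamma n(g-f)+h
\]
and $\int n\,d\sigma\le\bar\tau$.
\end{proof}

Let $N\ge7$ be an integer, to be fixed in Section \ref{S6}. Put $k=2N-3$ and take $\A T_0\ge5k+5$. The bootstrap assumption is that a smooth solution exists on $[\sigma_0,\sigma')\times I\times\Sb$, where $\sigma'\le\bar\sigma$, and that
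\begin{equation}\label{boot}
\mu>0,\qquad|\p^\beta(w-w^0)|\le1\quad\text{for }|\beta|\le N.
\end{equation}
Lemma \ref{init} and Lemma \ref{low} with $l=N+2$ show that this holds for some $\sigma'>\sigma_0$. Under \eqref{boot}, the estimates \eqref{perp} and \eqref{close} hold with $l=N$.

\medskip
\noindent\textbf{Convention on constants.}
The positive constants $C_0,c_0$ depend only on the gas, $M$, $f$, $\bar\tau$ and $R_0$. They are \emph{independent of $N$ and $T_0$}. The constants $C$, including those in $O(\cdot)$, may also depend on $N$, $T_0$ and the bounds in \eqref{H}. The parameter $\kappa$ is taken small last. For example, \eqref{boot} gives
\begin{equation}\label{C0}
|w|+|\p w|+n\le C_0,\qquad|\p_sQ|\le C_0n.
\end{equation}

\section{Behavior of $\mu$}\label{S4}

Let $\mm(\sigma)=\min_{I\times\Sb}\mu$. From \eqref{close},
\begin{equation}\label{mu}
\mu=1+\tau\Gamma f_s+O(\kappa),\qquad\mu_\sigma=n\Gamma f_s+O(\kappa),\qquad\mm=1-m\tau+O(\kappa).
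\end{equation}
Since $\mu_\sigma=\Gamma ng_s+h_s$, we also have
\begin{equation}\label{musigma}
|\mu_\sigma|\le C_0n+C\eta.
\end{equation}
Let $\sigma_1$ be the first $\sigma$ at which $\mm=1/4$. If there is none, put $\sigma_1=\sigma'$.

\begin{lemma}\label{mulem}
At every point where $\mu\le1/2$, one has $n\ge c_0$, $|f_s|\ge c_0$ and $-C_0\le\mu_\sigma\le-c_0$. Consequently, $-C_0\le\mm'\le-c_0$ almost everywhere on $(\sigma_1,\sigma')$, and for $q>0$,
\begin{equation}\label{muint}
\int_{\sigma_1}^\sigma\mm^{-q}\,d\tilde\sigma\le c_0^{-1}\int_{\mm(\sigma)}^1z^{-q}\,dz\qquad(\sigma_1\le\sigma<\sigma').
\end{equation}
\end{lemma}

\begin{proof}
At such a point, \eqref{mu} gives $\tau\Gamma f_s\le-1/3$. Hence $\tau\ge c_0$ and $\Gamma f_s\le-1/(3\bar\tau)$. Lemma \ref{parlem} gives $n\ge c_0$, and \eqref{mu} gives the bounds on $\mu_\sigma$.

The function $\mm$ is Lipschitz. Wherever it is differentiable, its derivative equals $\mu_\sigma$ at a minimum point. So $\mm$ decreases after $\sigma_1$ at the stated rate, and \eqref{muint} follows by the substitution $z=\mm$.
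\end{proof}

\section{Energy estimates}\label{S5}

\subsection{The good unknown}

For $1\le|\alpha|\le k$, define
\[
\psi_\alpha=\mu^{-1}\p^\alpha\phi,\qquad W_\alpha=\p^\alpha V-\psi_\alpha V_s.
\]
With sums taken over these $\alpha$, put
\[
\Theta=\Big(1+\sum\big(|W_\alpha|^2+\psi_\alpha^2\big)\Big)^{1/2},\qquad\Xi=\Big(\sum|W_\alpha^\perp|^2\Big)^{1/2}.
\]
Since $\mu\le C_0$ and $|V^\perp|+|V_s^\perp|\le C\eta$,
\begin{equation}\label{basic}
|\p^\beta w|\le C\Theta,\qquad|\p^\beta V^\perp|\le C(\Xi+\eta\Theta)\qquad(|\beta|\le k).
\end{equation}

For a function $F(\sigma,w,\p w)$, let
\[
\mathcal R_\alpha[F]=\p^\alpha\big(F(\sigma,w,\p w)\big)-F_{\p w}\cdot\p\p^\alpha w.
\]
This expression contains derivatives of $w$ of order at most $|\alpha|$. Introduce
\[
P=\mu(A_0\p_\sigma+bA_2\p_\theta)+\eta^{-1}\mathcal Q\,\p_s,\qquad Z=\mu^{-1}V_s=\tilde V_y.
\]
By \eqref{E} and \eqref{bdry}, $A_0V_\sigma+bA_2V_\theta+\tilde BV=-\eta^{-1}\mathcal QZ$. Hence the terms of order $|\alpha|+1$ in $\p^\alpha\mathcal E$ are
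\begin{align*}
&P\p^\alpha V-\big(\mu\,\p^\alpha\phi_\sigma\,A_0+\mu b\,\p^\alpha\phi_\theta\,A_2+\eta^{-1}\p^\alpha\phi_s\,\mathcal Q\big)Z\\
&\qquad=P\p^\alpha V-P(Z\,\p^\alpha\phi)+(\p^\alpha\phi)PZ.
\end{align*}
Therefore
\begin{equation}\label{PW}
PW_\alpha=-\mathcal R_\alpha[\mathcal E]-\psi_\alpha\,\mu PZ.
\end{equation}

Let $F_h$ be the negligible function on the right side of Lemma \ref{struct} (b), and let $\chi=\eta H_{\phi_\theta}$. Differentiating $\phi_\sigma=\Gamma ng+F_h$ gives
\begin{equation}\label{Ppsi}
(\p_\sigma-\chi\p_\theta)\p^\alpha\phi=\Gamma\p^\alpha(ng)+\mathcal R_\alpha[F_h],\qquad|\chi|+|\p_\theta\chi|\le C\eta.
\end{equation}

\subsection{The error terms}

\begin{lemma}\label{prod}
Let $1\le|\alpha|\le k$. If $F$ is regular, then $|\mathcal R_\alpha[F]|\le C\Theta$. If $F$ is negligible, then
\[
|\mathcal R_\alpha[F]|+\sum_{|\beta|\le k-1}|\p^\beta F|+\sum_{0<\beta<\alpha}|\p^\beta F|\,|\p^{\alpha-\beta}\p w|\le C(\Xi+\eta\Theta).
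\]
\end{lemma}

\begin{proof}
Each expression is a sum of bounded coefficients times products $\prod_i\p^{\beta_i}w$, where $|\beta_i|\le k$ and $\sum_i(|\beta_i|-1)_+\le k$. As $2(N-1)>k$, at most one factor has order $\ge N$. By \eqref{boot} and \eqref{basic}, each product is at most $C\Theta$.

If $F$ is negligible, each term contains either a factor $\eta$, by \eqref{par}, or a factor $\p^\beta V^\perp$. If $|\beta|\le N-1$, the latter is $O(\eta)$ by \eqref{perp}. In these cases the term is $O(\eta\Theta)$. If $|\beta|\ge N$, all other factors are bounded, and \eqref{basic} applies.
\end{proof}

\begin{lemma}\label{ng}
One has $\big(\sum_\alpha|\p^\alpha(ng)|^2\big)^{1/2}\le C_0n\Theta+C(\Xi+\eta\Theta)$.
\end{lemma}

\begin{proof}
Write $\p^\alpha=\p_\sigma^j\p_{s,\theta}^{\alpha'}$. By \eqref{par}, $\p^\alpha(ng)$ equals $(\lambda b_0/2)^jn\,\p_{s,\theta}^{\alpha'}g$ plus bounded multiples of $\p^\beta g_\sigma$ with $|\beta|\le k-1$. The latter terms are covered by Lemma \ref{struct} (c) and Lemma \ref{prod}.

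For the first term, we have $|g|\le C_0$, and $|\p_{s,\theta}^{\alpha'}g|\le C_0(|W_{(0,\alpha')}|+|\psi_{(0,\alpha')}|)$ if $\alpha'\ne0$. Since $\sum_j(\lambda b_0/2)^{2j}\le4/3$, the sum of the squares of these terms is at most $C_0n^2\Theta^2$, with $C_0$ independent of $k$.
\end{proof}

\begin{lemma}\label{err}
One has
\[
\sum_\alpha\Big(|W_\alpha\cdot PW_\alpha|+\big|\psi_\alpha(\p_\sigma-\chi\p_\theta)\p^\alpha\phi\big|\Big)\le(C_0n+C\eta)\Theta^2+C\eta^{-1}\Xi^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The term $\mu PZ$.} Differentiate \eqref{Vy} in $y$ and multiply by $\mu^2$. This gives
\[
\mu PZ=-(\p_sQ)V_s-\mu\p_s(\tilde BV)-(\p_sA_0)(\mu V_\sigma-\phi_\sigma V_s)-\p_s(bA_2)\,(\mu V_\theta-\phi_\theta V_s).
\]
The last two terms are $O(\eta)$. So is $e\cdot\p_s(\tilde BV)$, by \eqref{alg}, \eqref{taylor} and \eqref{perp}. With \eqref{C0}, we get
\begin{equation}\label{PZ}
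|\mu PZ|\le C,\qquad|e\cdot\mu PZ|\le C_0n+C\eta.
\end{equation}

\textbf{Step 2.} \emph{A rough bound for all components.} The function $\mathcal E-\eta^{-1}\bar QV_s$ is regular. By \eqref{par}, $\mathcal R_\alpha[\eta^{-1}\bar QV_s]$ is a combination of the terms $\eta^{-1}\bar Q\p^\beta V^\perp$, $|\beta|\le k$, with bounded coefficients. Hence \eqref{basic}, \eqref{PW}, \eqref{PZ} and Lemma \ref{prod} give
\begin{equation}\label{rough}
|PW_\alpha|\le C(\Theta+\eta^{-1}\Xi).
\end{equation}

\textbf{Step 3.} \emph{The component along $e$.} Since $h=\phi_\sigma-\Gamma ng$, Leibniz' rule gives
\[
\mathcal R_\alpha[\mu g_\sigma-hg_s]=\Gamma g_s\,\p^\alpha(ng)+\sum_{0<\beta<\alpha}\binom\alpha\beta\big(\p^\beta g_\sigma\,\p^{\alpha-\beta}\phi_s-\p^\beta h\,\p^{\alpha-\beta}g_s\big).
\]
On the solution, $g_\sigma$ and $h$ equal negligible functions, so Lemma \ref{prod} applies to the sum. It also applies to the last term of \eqref{eE}. Together with \eqref{PW} and \eqref{PZ}, this yields
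\begin{equation}\label{fine}
|e\cdot PW_\alpha|\le C_0|\p^\alpha(ng)|+C_0n|\psi_\alpha|+C(\Xi+\eta\Theta).
\end{equation}

\textbf{Step 4.} \emph{Summation.} We have
\[
|W_\alpha\cdot PW_\alpha|\le C_0|W_\alpha|\,|e\cdot PW_\alpha|+|W_\alpha^\perp|\,|PW_\alpha|.
\]
Insert \eqref{rough} and \eqref{fine}, sum over $\alpha$ by the Cauchy--Schwarz inequality, and use Lemma \ref{ng}. The result is at most
\[
C_0n\Theta^2+C\big(\eta\Theta^2+\Theta\Xi+\eta^{-1}\Xi^2\big).
\]
By \eqref{Ppsi} and Lemmas \ref{prod} and \ref{ng}, the terms containing $\psi_\alpha(\p_\sigma-\chi\p_\theta)\p^\alpha\phi$ obey the same bound. Finally, $2\Theta\Xi\le\eta\Theta^2+\eta^{-1}\Xi^2$.
\end{proof}

\subsection{The top order estimate}

\begin{proposition}\label{top}
There is an integer $j_0\ge1$, independent of $N$ and $T_0$, such that under \eqref{boot} and for small $\kappa$,
\[
\|\p^\beta w(\sigma)\|_{L^2(I\times\Sb)}\le C\mm(\sigma)^{1/2-j_0}\qquad(|\beta|\le k).
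\]
\end{proposition}

\begin{proof}
Since the matrices are symmetric,
\[
\p_\sigma(\mu W\cdot A_0W)+\p_\theta(\mu b\,W\cdot A_2W)+\p_s(\eta^{-1}W\cdot\mathcal QW)=2W\cdot PW+W\cdot JW,
\]
where $J=\p_\sigma(\mu A_0)+\p_\theta(\mu bA_2)+\p_s(\eta^{-1}\mathcal Q)$. By \eqref{bdry}, the second derivatives of $\phi$ cancel in $J$, leaving
\[
J=\p_sQ+\mu\p_\sigma A_0-\phi_\sigma\p_sA_0+\mu\p_\theta(bA_2)-\phi_\theta\p_s(bA_2).
\]
Thus $|J|\le C_0n+C\eta$. Similarly,
\[
\p_\sigma(\mu\psi_\alpha^2)-\p_\theta(\chi\mu\psi_\alpha^2)=2\psi_\alpha(\p_\sigma-\chi\p_\theta)\p^\alpha\phi-(\mu_\sigma-\chi\mu_\theta+\mu\p_\theta\chi)\psi_\alpha^2.
\]
The last coefficient is bounded by $C_0n+C\eta$, by \eqref{musigma} and \eqref{Ppsi}.

Let $\varpi=\exp(\pm Ks)$, with the sign of $\lambda$, and define
\[
E(\sigma)=\int_{I\times\Sb}\varpi\mu\Big(1+\sum_\alpha\big(W_\alpha\cdot A_0W_\alpha+\psi_\alpha^2\big)\Big)\,ds\,d\theta.
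\]
Multiply the two identities by $\varpi$ and integrate. At the leading end, $W_\alpha=0$. At the trailing end, the boundary term on the left side is nonnegative by \eqref{sign}. Lemma \ref{err} gives
\[
E'+\frac K\eta\int\varpi\sum_\alpha|W_\alpha\cdot\mathcal QW_\alpha|\le\int\varpi\Big((C_0n+C\eta)\Theta^2+\frac C\eta\,\Xi^2\Big),
\]
with constants independent of $K$.

The matrix $\mathcal Q$ is semidefinite and equals $\bar Q+O(\eta)$. Hence
\[
|W\cdot\mathcal QW|\ge\|\mathcal Q\|^{-1}|\mathcal QW|^2\ge c_0|W^\perp|^2-C\eta^2|W|^2.
\]
Fix $K$, depending on $N$ but not on $\kappa$, so large that the term in $\Xi^2$ is absorbed. Since $c_0\mm\int\varpi\Theta^2\le E$, we obtain
\begin{equation}\label{gron}
E'\le(C_0n+C\eta)\,\mm^{-1}E.
\end{equation}
Here $C$ depends on $K$, but $C_0$ does not.

By Lemma \ref{init}, $E(\sigma_0)\le C$. Before $\sigma_1$ we have $\mm\ge1/4$, while $\int(n+\eta)\,d\sigma\le C$. So $E\le C$ there. For small $\kappa$ we have $C\eta\le1$, and \eqref{gron} gives $E'\le C_0\mm^{-1}E$. After $\sigma_1$, estimate \eqref{muint} with $q=1$ then yields $E\le C\mm^{-C_0/c_0}$. This exponent is independent of $N$ and $T_0$. By \eqref{basic}, $\|\p^\beta w\|_{L^2}^2\le C\mm^{-1}E$, and the proposition follows.
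\end{proof}

\section{Closing the bootstrap: proof of Proposition \ref{front}}\label{S6}

\textbf{Step 1.} \emph{Descent.} Fix $N=j_0+7$. Up to $\sigma_1$, Proposition \ref{top} gives uniform bounds. For $\sigma\ge\sigma_1$ and $|\beta|\le k-1$,
\[
\|\p^\beta w(\sigma)\|_{L^2}\le C+\int_{\sigma_1}^\sigma\|\p_\sigma\p^\beta w\|_{L^2}\,d\tilde\sigma.
\]
By \eqref{muint}, giving up one derivative gains one power of $\mm$. After $j_0$ steps, $\|\p^\beta w\|_{L^2}\le C$ for $|\beta|\le k-j_0$. Sobolev's inequality on $I\times\Sb$ gives
\begin{equation}\label{final}
|\p^\beta w|\le C\qquad\text{for }|\beta|\le k-j_0-2=N+2.
\end{equation}
Lemma \ref{low} with $l=N+2$ now gives $|\p^\beta(w-w^0)|\le C\kappa\le1/2$ for $|\beta|\le N$. This improves \eqref{boot} and proves \eqref{approx}.

\medskip
\textbf{Step 2.} \emph{Continuation.} Let $\sigma_*\le\bar\sigma$ be the supremum of the $\sigma'$ for which \eqref{boot} holds, and let $t_*$ be the corresponding distance. By \eqref{final}, $w$ extends to $\sigma_*$ as a $C^{N+1}$ function. Since $\mm(\sigma_*)\ge0$, \eqref{mu} gives $m\tau(t_*)\le1+C\kappa$.

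Suppose that $\sigma_*<\bar\sigma$ and $\mm(\sigma_*)>0$. Then $\nabla U$ is bounded in the layer, and the cross-sections of the layer are uniformly $C^2$-diffeomorphic to a fixed annulus. The solution vanishes near the leading boundary. The outward flux matrix on the trailing boundary is nonnegative by \eqref{sign}. The classical energy estimates in the original variables therefore bound every Sobolev norm of $U$ in the layer up to $t_*$. The higher derivatives of $\phi$ are then bounded inductively, since differentiating \eqref{eik} gives linear transport equations for them. These bounds need not be uniform in the parameters.

Thus $U$ and $\phi$ are smooth up to $t_*$. Extend $U(t_*)$ by zero ahead of the layer, and smoothly behind it, to a small compactly supported function on $\mathbb R^2$. Solve the Euler system for a short distance. Then solve \eqref{eik}, in which $s$ is a parameter, by characteristics. This continues the solution and \eqref{boot} beyond $\sigma_*$, a contradiction.

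Hence $t_*<\bar t$ implies $\mm(\sigma_*)=0$. By \eqref{mu}, it also implies $m\tau(t_*)=1+O(\kappa)$.

\medskip
\textbf{Step 3.} \emph{The blowup rate.} Let $t_*<\bar t$. In the original variables,
\[
\p_rU=\frac{aV_s}{\delta\mu},\qquad\p_\theta U=\frac a\mu(\mu V_\theta-\phi_\theta V_s),
\]
and $\p_tU$ is given by \eqref{sym}. Therefore $|\nabla U|\le Ca/(\delta\mm)$.

For $t$ near $t_*$, Lemma \ref{mulem} gives $|f_s|\ge c_0$ at a minimum point of $\mu$. Since $V_s=f_se+O(\kappa)$, both $|\p_rp|$ and $|\p_rv_r|$ are comparable to $a/(\delta\mm)$ at that point. The same lemma gives
\[
\mm\sim\sigma_*-\sigma\sim\frac{t_*-t}{b_0R},\qquad\frac{ab_0R}\delta=n\sim1.
\]
So $a/(\delta\mm)\sim(t_*-t)^{-1}$, which is (iii) of Definition \ref{defshock}. \qed

\section{The flow between the fronts: proof of Theorem \ref{T1}}\label{S7}

We apply Proposition \ref{front} with $\ve_1=\ve$, $\kappa=\ve+\delta$ and $f=f_\pm$. By \eqref{fm} and \eqref{Gamma}, $m=m_\pm$.

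\subsection{Proof of part (A)}

Take the outgoing front and $\bar\tau=2/m_+$. Then $m_+\tau(\bar t)=2$, so $t_*<\bar t$. A shock forms at $t_*$, and $m_+\tau(t_*)=1+O(\kappa)$. By \eqref{ttau}, $t_*=X_+(1+O(\kappa))$. \qed

\subsection{Proof of part (B)}

\textbf{Step 1.} \emph{The two fronts.} For a sign which attains $X_0$, we have $\A\ell_\pm\le2$, and hence $\ell_\pm/2\le X_0\le3\ell_\pm/2$. Thus
\begin{equation}\label{regime}
X_0\sim\delta/\ve,\qquad\delta\le C\ve.
\end{equation}
Take $R_0=d/2$. Since $\A(1+d/2)X_0\le1-R_0$, and by \eqref{regime}, we can fix $\bar\tau$ so that $\bar t\ge(1+d/2)X_0$ for both signs. Apply Proposition \ref{front} to both fronts with the same $T_0$. Call the resulting distances $t_*^\pm$, and let $t_1=\min(t_*^+,t_*^-)$.

For a sign which attains $X_0$, the inequality $m\tau(t_*)\le1+C\kappa$ and \eqref{ttau} give $t_1\le X_0(1+C\kappa)$. Hence $t_1<\bar t$ for both signs. On a front with $t_*^\pm=t_1$, a shock therefore forms, and $t_1=X_\pm(1+O(\kappa))\ge X_0(1-C\kappa)$. We conclude that
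\[
X_*\le t_1=X_0\big(1+O(\kappa)\big).
\]
It remains to exclude an earlier singularity between the fronts.

\medskip
\textbf{Step 2.} \emph{The middle region.} For $T_0\le T<X_*/\delta\le C/\ve$, let
\[
\Omega_T=\{1-\A T<Y<\A T-2\}\times\Sb.
\]
There $r\ge R_0$. The boundary of $\Omega_T$ consists of the circle $y=-2$ in the outgoing layer and the circle $y=1$ in the incoming layer. The profiles $f_\pm$ vanish near these values. By \eqref{approx} and the monotonicity of $\phi$ in $s$, the two circles correspond to $s=-2+O(\kappa)$ and $s=1+O(\kappa)$. Near them, $V$ and $\phi-s$ are $O(\kappa)$ in $C^3$. Since $\kappa\le C\ve$,
\begin{equation}\label{bd}
|\p_{Y,\theta}^\beta U|\le C\ve^2\quad\text{on }\p\Omega_T\qquad(|\beta|\le3).
\end{equation}

The state $\ve U_c$ has constant pressure and $v_r=0$. Hence $A_1(\ve U_c)\p_YU_c=0$ exactly. With $u=v_{\theta,0}$, substituting $\ve U_c(Y,\theta)$ into \eqref{scaled} leaves the residual
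\begin{equation}\label{res}
\frac{c_*\delta}{1+\delta Y}\big(\ve\p_\theta u,\ -\rho\ve^2u^2,\ \rho\ve^2u\p_\theta u,\ \rho\ve^2u\p_\theta U_{c,4},\ \ve^2u\p_\theta S_0\big),
\end{equation}
where $U_{c,4}$ is the fourth component of $U_c$. To cancel the leading term, put
\[
U^{\rm app}=\ve U_c+\ve\delta\,(0,z,0,0,0),\qquad z(Y,\theta)=-\int_{-\infty}^Y\p_\theta u\,dY'.
\]
Since $\bar A_1(0,z_Y,0,0,0)=c_*(z_Y,0,0,0,0)$ and $\delta\le C\ve$, the residual of $U^{\rm app}$ is $O_\infty(\ve^3)$. The set $\Omega_T$ has measure at most $C/\ve$. So this residual is $O(\ve^{5/2})$ in $H^3(\Omega_T)$.

Let $D=U-U^{\rm app}$ and
\[
\mathcal D(T)=\sum_{|\beta|\le3}\int_{\Omega_T}\p_{Y,\theta}^\beta D\cdot A_0(U)\,\p_{Y,\theta}^\beta D\,dY\,d\theta.
\]
Lemma \ref{local} gives $\mathcal D(T_0)\le C\ve^4$. Assume, as a bootstrap, that $\|D\|_{H^3}\le\ve$. The Sobolev and product inequalities on $\Omega_T$ are uniform in $T$, so $U$ and $\p_{T,Y,\theta}U$ are $O(\ve)$.

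Subtract the equations for $U$ and $U^{\rm app}$, keeping the coefficients $A_i(U)$ in the principal part. Multiply by $A_0^{-1}$, differentiate up to three times, and symmetrize. Because $U^{\rm app}=O_\infty(\ve)$ and $\delta/r=O_\infty(\ve)$, the commutators and the zeroth order terms are bounded in $L^2$ by $C\ve\|D\|_{H^3}$. The boundary terms, including those due to the motion of $\p\Omega_T$, are $O(\ve^4)$. This follows from \eqref{bd} and from $U^{\rm app}=O_\infty(\ve^2)$ near $\p\Omega_T$. Hence
\[
\mathcal D'\le C\ve\mathcal D+C\ve^{5/2}\mathcal D^{1/2}+C\ve^4\le C\ve\mathcal D+C\ve^4.
\]
As $T\le C/\ve$, Gronwall's inequality gives $\mathcal D\le C\ve^3$, which closes the bootstrap. In the original variables, $|U|\le C\ve$ and $|\nabla U|\le C\ve/\delta$ in the middle region.

\medskip
\textbf{Step 3.} \emph{Conclusion.} For $t\ge t_0$, the two layers and the middle region cover the support of $U$. If $X_*<t_1$, then $U$ is small and $\nabla U$ is bounded on $\{t<X_*\}$. This contradicts the continuation criterion. Thus $X_*=t_1$, and (B) is proved. \qed

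\section{Secondary fronts: proofs of Theorems \ref{T2} and \ref{T3}}\label{S8}

If \eqref{H} holds for the outgoing sign and $\p_yf<0$ somewhere, then $m>0$. Proposition \ref{front} with $\bar\tau=2/m$ then produces a shock at a finite distance. We use this when $f_+\equiv0$, for the weaker outgoing wave generated by the rest of the pulse.

\subsection{Proof of Theorem \ref{T2}}

The isentropic data have the form \eqref{data} with $p_0=\rho_0$ and $S_0=0$, and $U_1=0$ if $\rho_0\equiv0$. So one argument covers both statements.

If $(p_0,v_{r,0},v_{\theta,0})\equiv0$, extend the data independently of $x^3$. Then $p=\bar p$, $v=(0,0,v_3(x^1,x^2))$ and $S=S(x^1,x^2)$ solve \eqref{Euler} globally. If $(p_0,v_{r,0})\not\equiv0$, Theorem \ref{T1} (B) applies.

In the remaining case, $U|_{t=0}=\ve U_c$ and $u=v_{\theta,0}\not\equiv0$. Let $\kappa=\ve+\delta$. The residual \eqref{res} has the form $\ve_1(G(Y,\theta)+O_\infty(\kappa))$, where $G$ is supported in $-1\le Y\le0$ and
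\begin{align*}
\ve_1&=\ve\delta,&e_+\cdot G&=c_*\p_\theta u&&\text{if }\p_\theta u\not\equiv0,\\
\ve_1&=\ve^2\delta,&e_+\cdot G&=-\frac{c_*}{\A M}\big(u^2+\A u\,\p_\theta v_{3,0}\big)&&\text{if }\p_\theta u\equiv0.
\end{align*}
In both cases $e_+\cdot G<0$ somewhere. In the first case, it is nonzero and has mean zero in $\theta$. In the second, its mean in $\theta$ is $-c_*u^2/(\A M)$.

On $0\le T\le T_0$, the difference $D=U-\ve U_c$ has zero data. By Lemma \ref{local}, it solves a linear symmetric system whose coefficients differ by $O_\infty(\kappa)$ from those of $\bar A_0\p_T+\bar A_1\p_Y$. Its source is minus the residual. Hence $D=O_\infty(\ve_1)$, and then
\[
\bar A_0D_T+\bar A_1D_Y=-\ve_1G+O_\infty(\ve_1\kappa).
\]
The components of speed $0$ and $-\A$ are $O_\infty(\ve_1\kappa)$ in $Y\ge0$. Integrating the component of speed $\A$ gives \eqref{H}, with
\[
f(y,\theta)=-\A^{-1}\int_y^\infty e_+\cdot G(Y,\theta)\,dY.
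\]
Since $\p_yf=\A^{-1}e_+\cdot G$ is negative somewhere, a shock forms. \qed

\subsection{Proof of Theorem \ref{T3}}

Take $v=\nabla\Phi$ and $S=\bar S$ at $t=0$, with $p$ given by Bernoulli's law. The resulting solution of \eqref{Euler} is a potential flow. Indeed, the entropy and the Bernoulli function are constant along streamlines, hence constant, so $v\times\operatorname{curl}v=0$. Thus $\operatorname{curl}v=\omega\rho v$ for a scalar $\omega$, and taking the divergence gives $v\cdot\nabla\omega=0$. The third component of $\operatorname{curl}v$ vanishes at $t=0$, so $\omega\equiv0$.

Put $\ve=\delta^{\nu-1}$. For some quadratic form $q$,
\begin{equation}\label{potexp}
\begin{split}
U|_{t=0}={}&\ve(-M\Phi_1,\p_s\Phi_0,0,\Phi_1,0)+\ve\delta\,(0,0,\p_\theta\Phi_0,0,0)\\
&+\ve^2\big(q(\p_s\Phi_0,\Phi_1),0,0,0,0\big)+O_\infty\big(\ve(\ve+\delta)^2\big).
\end{split}
\end{equation}
These data have the form \eqref{data}, with
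\[
f_\pm=\tfrac M2(-\Phi_1\pm\A\p_s\Phi_0),\qquad m_\pm=\tfrac{\gamma+1}4(\A M)^3\max\big(\pm\p_s\Phi_1-\A\p_s^2\Phi_0\big).
\]
In particular, $(f_+,f_-)\not\equiv0$. If $1<\nu<2$, Theorem \ref{T1} (B) gives a shock and \eqref{potlife}, because $\A M=(1-M^{-2})^{-1/2}$. If $\nu\ge2$ and $f_+\not\equiv0$, Theorem \ref{T1} (A) applies.

It remains to treat $\nu\ge2$ and $f_+\equiv0$. Then $\ve\le\delta$, $\Phi_0\not\equiv0$, $f_-=-\A M\p_s\Phi_0$ and $U_0=f_-e_-$. By Lemma \ref{local},
\[
D:=U-\ve f_-(Y+\A T,\theta)e_-=O_\infty(\ve\delta).
\]
Substitution into \eqref{scaled} gives
\[
\bar A_0D_T+\bar A_1D_Y=-\ve\delta\big(\p_\theta f_-\bar A_2+f_-\bar B\big)e_--\ve^2\p_Y(f_-^2)\,G_0+O_\infty(\ve\delta^2).
\]
Here $G_0$ is a constant vector, and $f_-$ is evaluated at $(Y+\A T,\theta)$. The data and the explicit sources are supported in $Y\le0$. Hence the components of $D$ of speed $0$ and $-\A$ are $O_\infty(\ve\delta^2)$ in $Y\ge0$.

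By \eqref{alg} and \eqref{potexp}, the remaining component $D_+=e_+\cdot\bar A_0D$ satisfies
\begin{align*}
(\p_T+\A\p_Y)D_+&=\tfrac\A2\ve\delta f_--\ve^2(e_+\cdot G_0)\p_Y(f_-^2)+O_\infty(\ve\delta^2),\\
D_+|_{T=0}&=c_1\ve^2(\p_s\Phi_0)^2+O_\infty(\ve\delta^2),
\end{align*}
for a constant $c_1$. For $\A T\ge4$ and $y\in I$, the characteristic $Y=y+\A T$ has passed beyond the support of the source. Integrating along it, we find, for a constant $c_2$,
\[
D_+=\tfrac14\A M\ve\delta\,\Phi_0(y,\theta)+c_2\ve^2(\p_s\Phi_0)^2(y,\theta)+O_\infty(\ve\delta^2).
\]
Thus \eqref{H} holds with $\ve_1=\ve\delta$ and
\begin{align*}
f&=\tfrac14\A M\Phi_0+c_2(\p_s\Phi_0)^2,&\kappa&=2\delta&&\text{if }\nu=2,\\
f&=\tfrac14\A M\Phi_0,&\kappa&=2\delta+\delta^{\nu-2}&&\text{if }\nu>2.
\end{align*}
At a maximum point of $|\Phi_0|$ we have $\p_s\Phi_0=0$, so $f\ne0$ there. Since $f$ has compact support, $\p_yf<0$ somewhere, and a shock forms. \qed

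\end{document}
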